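\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bH}{\boldsymbol{H}}
\newcommand{\bQ}{\boldsymbol{Q}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Global stability of Kolmogorov forward equations\\ beyond locally Gibbs systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Budhiraja, Dupuis, Fischer and Ramanan obtained local Lyapunov functions for finite-state nonlinear Markov processes from subsolutions of a Hamilton--Jacobi equation, and found them explicitly for locally Gibbs systems. We turn their criterion into a necessary and sufficient condition for asymptotic stability, with a smooth subsolution that is strict on the whole basin of attraction. We then construct explicit subsolutions for a class of loss systems that in general are not locally Gibbs. The class contains the alternative routing model of Gibbens, Hunt and Kelly, for which such a construction was posed as an open problem. For this model we prove, for every capacity and every load, that each solution converges and that there are at most three fixed points, and we determine the stability of each. The construction uses the deficit in a modified logarithmic Sobolev inequality in place of relative entropy.
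\end{abstract}

\section{Introduction}

This paper concerns the long-time behavior of the forward equation
\begin{equation}\label{ode}
\frac{d}{dt}p(t)=p(t)\Gamma(p(t))
\end{equation}
of a nonlinear Markov process on a finite set $\cX$. The unknown lies in the simplex $\cS$ of probability vectors on $\cX$, and $\Gamma(r)$ is a rate matrix depending on $r\in\cS$. The equation is the limit of a system of $N$ weakly interacting chains, and the large deviations of that system lead to a stationary partial differential equation (PDE), recalled in \eqref{pde}. The main theorem of Budhiraja, Dupuis, Fischer and Ramanan \cite[Theorem 5.3]{BDFR} obtains a local Lyapunov function from a positive definite subsolution of this PDE. They also solve the PDE explicitly for the systems they call locally Gibbs \cite[Theorem 6.2]{BDFR}. Two questions remain. Does the method detect every stable equilibrium? And can it be carried out for models that are not locally Gibbs, in particular for the routing model of Gibbens, Hunt and Kelly \cite{GHK}? The second is posed as an open problem in \cite[Remark 6.15]{BDFR}. We answer both.

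Theorem \ref{thm:iff} characterizes asymptotic stability by subsolutions. It applies to all compact invariant sets, including boundary fixed points and cycles, and needs no irreducibility. The subsolution it produces is smooth on all of $\cS$ and strict on the entire basin, away from the set itself. Theorem \ref{thm:conley} shows that, for irreducible rates, chain recurrence is the only obstruction to strictness of smooth subsolutions. The proofs adapt classical constructions of Wilson \cite{Wil} and Conley \cite{Con}. For quadratic Hamiltonians, related links between subsolutions and recurrence are found in \cite{FFR,BSW}. For jump processes, rate functions and quasipotentials were shown to be Lyapunov functions in \cite{Kra,Sna}. Such general results do not decide the stability of a given model, and our main contribution is an explicit construction that does.

In the model of \cite{GHK}, $\cX=\{0,\dots,C\}$ and $\Gamma(r)$ is the rate matrix of an Erlang link with unit holding rate and arrival rate $\Lambda(r_C)$, where $\Lambda(u)=\nu(1+2u(1-u))$. Bistability was observed numerically in \cite{GHK}. Martirosyan and Robert \cite{MR} proved that three fixed points occur for large $C$ and obtained partial stability results; they identify the lack of a Lyapunov function as a central difficulty (see also \cite{Tib}). Brightwell and Luczak \cite{BL} treated sufficiently small or large $\nu$, and Olesker-Taylor \cite{OT} determined the mixing regimes of the particle system for large $C$. We show that, for every $C$ and every positive $\mathcal C^1$ function $\Lambda$,
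\begin{equation}\label{Eghk}
E(r)=\sum_{k=1}^C kr_k\Big(\log\frac{kr_k}{r_{k-1}}-1\Big)-\sum_{k=0}^C r_k\log(k!\,r_k)-\int_0^{r_C}\Lambda(v)\,dv
\end{equation}
decreases strictly along all nonconstant solutions of \eqref{ode}. Small multiples of $E$ are subsolutions on compact subsets of the interior of $\cS$, and composing with the time-one map gives a subsolution on all of $\cS$. This is a case of Theorem \ref{thm:main}, which allows several links and several classes of calls. That theorem also gives convergence of solutions and reduces the stability of a fixed point to a test on a function of the blocking probabilities alone. For the model of \cite{GHK}, Theorem \ref{thm:ghk} then gives the number and type of the fixed points for all $C$ and $\nu$.

The function $E$ is built from the deficit in an inequality which, for Poisson laws, is Wu's modified logarithmic Sobolev inequality \cite{Wu}; see \cite{ALS} for that deficit. Its decay along the linear dynamics comes from a Bochner identity of the kind developed by Caputo, Dai Pra and Posta \cite{CDP,DP}. The new observation is that the deficit depends on the arrival rate only through a boundary term, which the feedback can absorb. The energy functionals for scalar parabolic equations \cite{Zel} suggested looking for such a term. Our reduction to the blocking probabilities is analogous to the one made in \cite{AFRT} for a locally Gibbs model.

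We obtain subsolutions, and do not solve the PDE with equality. Models with trunk reservation are not covered. Convergence and the stability test hold for any finite number of rerouting attempts, but the bound of three fixed points is proved only for the original model with one attempt.

Section \ref{sec:def} contains definitions and elementary properties of subsolutions. The characterization of stability is proved in Section \ref{sec:iff}, and the explicit construction is given in Section \ref{sec:loss}. Section \ref{sec:ex} applies it to three routing models, and ends with an example showing that its assumption on holding rates is sharp.

\section{Stability and Subsolutions}\label{sec:def}

The following is assumed throughout.

\begin{condition}
The map $r\mapsto\Gamma(r)$ is Lipschitz continuous on $\cS$.
\end{condition}

Put $F(r)\doteq r\Gamma(r)$, and let $\Phi_tr$ be the solution of \eqref{ode} started at $r$. Fixed points are the zeros of $F$. Topological notions are relative to $\cS$, and $\cS^\circ$ is the set of strictly positive vectors in $\cS$. A function is $\mathcal C^k$ if it extends to a $\mathcal C^k$ function on an open subset of the affine hull of $\cS$. Its gradient $DJ$ is taken within this hull, so the entries of $DJ$ sum to zero. The letters $c,K$ denote positive constants that may change from line to line.

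\begin{definition}
Let $A\subset\cS$ be nonempty, compact and forward invariant. Its \textbf{basin} $\mathbb B(A)$ is the set of $r$ with $\operatorname{dist}(\Phi_tr,A)\to0$. We call $A$ \textbf{locally stable} if $\mathbb B(A)$ is a neighborhood of $A$. We call it \textbf{asymptotically stable} if, in addition, every neighborhood of $A$ contains the forward orbit of some neighborhood of $A$. A function is \textbf{positive definite} about $A$ if it vanishes on $A$ and is positive elsewhere on its domain.
\end{definition}

The PDE of \cite{BDFR} is
\begin{equation}\label{pde}
\bH(r,-DJ(r))=0,\qquad
\bH(r,-\alpha)\doteq-\sum_{x\ne y}r_x\Gamma_{xy}(r)\big[e^{\alpha_y-\alpha_x}-1\big].
\end{equation}

\begin{definition}
A $\mathcal C^1$ function $J$ is a \textbf{subsolution} on a set $\mathbb D$ if $\bH(r,-DJ(r))\ge0$ for all $r\in\mathbb D$. It is \textbf{strict} at $r$ if $\bH(r,-DJ(r))>0$.
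\end{definition}

Separating the linear term in \eqref{pde} gives
\begin{equation}\label{split}
\bH(r,-\alpha)=-\langle\alpha,F(r)\rangle-\bQ(r,\alpha),\quad
\bQ(r,\alpha)\doteq\sum_{x\ne y}r_x\Gamma_{xy}(r)\big[e^{\alpha_y-\alpha_x}-1-(\alpha_y-\alpha_x)\big].
\end{equation}

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[(a)] A subsolution satisfies $\langle DJ,F\rangle\le-\bQ(r,DJ)\le0$, and $\bQ(r,DJ)>0$ wherever it is strict. If $r\in\cS^\circ$ and $\Gamma(r)$ is irreducible, then $\bQ(r,DJ)=0$ only if $DJ(r)=0$.
\item[(b)] Let $V$ be $\mathcal C^1$ with $\langle DV,F\rangle\le-c|DV|^2$ on a compact set. For all small $\eps>0$, $\eps V$ is a subsolution on that set, strict wherever $\langle DV,F\rangle<0$.
\item[(c)] For each $q$ in a set $\mathbb O$, let $J_q$ be a $\mathcal C^\infty$ subsolution on $\cS$ that is strict at $q$. Then some countable combination $\sum_nc_nJ_{q_n}$ with $c_n>0$ is a $\mathcal C^\infty$ subsolution on $\cS$ that is strict on $\mathbb O$.
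\end{enumerate}
\end{lemma}

\begin{proof}
The terms of $\bQ$ are nonnegative. They all vanish exactly when $\alpha_x=\alpha_y$ whenever $r_x\Gamma_{xy}(r)>0$, and then $\bH(r,-\alpha)=0$. With \eqref{split} this proves (a). Since $\bQ(r,\alpha)\le K|\alpha|^2$ for $|\alpha|\le1$, in (b) we have $\bH(r,-\eps DV)\ge-\frac\eps2\langle DV,F\rangle$ for small $\eps$. For (c), each $J_q$ is strict on a neighborhood of $q$, and countably many of these neighborhoods cover $\mathbb O$. Extend the $J_{q_n}$ to smooth compactly supported functions on the affine hull, and choose $c_n\le2^{-n}$ with $c_n\|J_{q_n}\|_{\mathcal C^n}\le2^{-n}$. The claim follows because $\bH(r,\cdot)$ is concave and vanishes at $0$.
\end{proof}

The proof of \cite[Theorem 5.3]{BDFR} uses irreducibility, and also that $DJ\ne0$ away from the fixed point. The latter does not follow from positive definiteness, and some hypothesis of this kind has to be added.

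\begin{example}\label{ex:gap}
Let $\cX=\{1,2\}$, $v=r_1-\frac12$ and $W(v)=\int_0^vs^3\sin^2(1/s)\,ds$. Take $\Gamma_{12}(r)=r_2e^{W'(v)}$ and $\Gamma_{21}(r)=r_1$. Then $J(r)=W(v)$ solves \eqref{pde} and is positive definite about $(\frac12,\frac12)$. However, $\dot v=r_1r_2(1-e^{W'(v)})$, so $(\frac12,\frac12)$ is a limit of other fixed points and is not locally stable.
\end{example}

\section{A Characterization of Stability by Subsolutions}\label{sec:iff}

The first theorem identifies the right additional hypothesis and supplies the converse. For a fixed point, the implication (b)$\Rightarrow$(a) contains the criterion of \cite{BDFR}, amended as above, by Lemma \ref{lem:basic}(a).

\begin{theorem}\label{thm:iff}
For a nonempty, compact, forward invariant set $A\subset\cS$ the following are equivalent.
\begin{enumerate}
\item[(a)] $A$ is asymptotically stable.
\item[(b)] On some open $\mathbb D\supset A$ there is a subsolution $J$, positive definite about $A$, such that every solution of \eqref{ode} that stays in $\{r\in\mathbb D:\bQ(r,DJ(r))=0\}$ for all $t\ge0$ lies in $A$.
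\item[(c)] There is a $\mathcal C^\infty$ subsolution $J$ on $\cS$, positive definite about $A$, that is strict on $\mathbb D\setminus A$ for some open $\mathbb D\supset A$.
\end{enumerate}
In (c) one can take $\mathbb D=\mathbb B(A)$, with $J$ constant outside $\mathbb B(A)$.
\end{theorem}

\begin{proof}
Lemma \ref{lem:basic}(a) shows that (c) implies (b).

Assume (b), and let $\mathbb U\subset\mathbb D$ be any compact neighborhood of $A$. Choose $a>0$ smaller than all values of $J$ on the boundary of $\mathbb U$. Since $J$ does not increase along solutions, $\{r\in\mathbb U:J(r)\le a\}$ is a forward invariant compact neighborhood of $A$. The limit set of a solution in this neighborhood is forward invariant, and $J$ is constant on it. Hence $\bQ(r,DJ)=0$ on the limit set, which therefore lies in $A$. This proves (a).

Assume (a). The basin $\mathbb B$ is open and its complement is forward invariant. If $\mathbb B=A$ then $A=\cS$ and $J=0$ will do. Otherwise fix $q\in\mathbb B\setminus A$. Choose an open $\mathbb U\supset A$ so small that the closure $P$ of its forward orbit lies in $\mathbb B\setminus\{q\}$, and set
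\[
g(r)\doteq\operatorname{dist}(r,P),\qquad W(r)\doteq\int_0^\infty g(\Phi_tr)\,dt .
\]
As $P$ is forward invariant, $W$ vanishes exactly on $P$. Each point of $\mathbb B$ has a neighborhood that some $\Phi_T$ maps into $\mathbb U$, so $W$ is locally Lipschitz on $\mathbb B$. Moreover $\langle DW,F\rangle=-g$ almost everywhere on $\mathbb B$. Outside $\mathbb B$ we have $W=\infty$, and Fatou's lemma shows that $W:\cS\to[0,\infty]$ is continuous. Put $a=W(q)>0$. Then $\widetilde W=\min(W,4a)$ is Lipschitz on $\cS$, and $g\ge2\gamma$ on the compact set $\{a/4\le W\le3a\}$ for some $\gamma>0$.

Let $\varphi$ be a smooth probability density with compact support in $\cS^\circ$, and define
\[
W_\eta(r)\doteq\int\widetilde W\big((1-\eta)r+\eta z\big)\varphi(z)\,dz .
\]
These functions are $\mathcal C^\infty$ on $\cS$, have uniformly bounded gradients, and converge uniformly to $\widetilde W$ as $\eta\downarrow0$. Let $\eta$ be small and $a/2\le W_\eta(r)\le2a$. Then all the points $(1-\eta)r+\eta z$ lie in $\{a/4\le W\le3a\}$, and $F$ at these points is within $K\eta$ of $F(r)$. Therefore $\langle DW_\eta(r),F(r)\rangle\le-\gamma$.

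Take a smooth $\zeta$ equal to $0$ on $(-\infty,a/2]$ and to $1$ on $[2a,\infty)$, with $\zeta'>0$ in between. For small $\eta$, the function $V=\zeta(W_\eta)$ is $0$ on $A$, is $1$ outside $\mathbb B$, and satisfies
\[
\langle DV,F\rangle\le-\gamma\,\zeta'(W_\eta)\le-c|DV|^2\quad\text{on }\cS,
\]
with $\zeta'(W_\eta(q))>0$. By Lemma \ref{lem:basic}(b), a multiple $J_q$ of $V$ is a subsolution that is strict at $q$. Lemma \ref{lem:basic}(c) now gives a smooth subsolution $J\ge0$ that vanishes on $A$, equals a positive constant outside $\mathbb B$, and is strict on $\mathbb B\setminus A$. It is positive on $\mathbb B\setminus A$ because it decreases strictly along solutions there.
\end{proof}

An $(\eps,T)$-chain is a sequence $q_0,\dots,q_n$, $n\ge1$, with $|\Phi_{t_i}q_{i-1}-q_i|<\eps$ for some $t_i\ge T$. A point is \emph{chain recurrent} if, for all $\eps,T>0$, such a chain leads from the point to itself.

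\begin{theorem}\label{thm:conley}
There is a $\mathcal C^\infty$ subsolution on $\cS$ that is strict at every point that is not chain recurrent. If $\Gamma(r)$ is irreducible for all $r$, then no $\mathcal C^\infty$ subsolution on $\cS$ is strict at a chain recurrent point.
\end{theorem}

\begin{proof}
Suppose no $(\eps,T)$-chain leads from $q$ to itself, and let $\mathbb U$ be the set of endpoints of such chains starting at $q$. It is open, contains $\Phi_Tq$ but not $q$, and contains the closure of $\bigcup_{t\ge T}\Phi_t\mathbb U$. Hence $A=\bigcap_{s\ge T}\overline{\bigcup_{t\ge s}\Phi_t\mathbb U}$ is a nonempty, compact, forward invariant subset of $\mathbb U$ that attracts $\mathbb U$ uniformly. By continuous dependence on initial data, $A$ is asymptotically stable. Since $q\in\mathbb B(A)\setminus A$, Theorem \ref{thm:iff} gives a smooth subsolution that is strict at $q$. Now apply Lemma \ref{lem:basic}(c).

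Under irreducibility, $\Phi_t\cS\subset\cS^\circ$ for $t>0$. Let a smooth subsolution $J$ be strict at $q$. By Sard's theorem, $J$ has a regular value $a$ on $\cS^\circ$ with $J(\Phi_1q)<a<J(q)$. By Lemma \ref{lem:basic}(a) and compactness, the maximum of $J\circ\Phi_2$ over $\{J\le a\}$ is less than $a$. So for small $\eps$, every $(\eps,3)$-chain from $q$ stays in $\{J\le a\}$ after its first step, and cannot return to $q$.
\end{proof}

\section{Loss Systems with Potential Feedback}\label{sec:loss}

For a locally Gibbs system, the gradient at $r$ of the Lyapunov function in \cite{BDFR} is that of the relative entropy $R(\cdot\|\pi)$, where $\pi$ is the stationary law of the chain with rates frozen at $\Gamma(r)$. In this section we proceed in the same way with a different Lyapunov function of the frozen chain.

\subsection{The model and the main result}

There are $L$ links with capacities $C_1,\dots,C_L\ge1$, and $M\ge L$ classes of calls. The classes are partitioned into sets $\cM_1,\dots,\cM_L$ with $j\in\cM_j$, and a call of class $m\in\cM_j$ occupies one circuit of link $j$. Writing $|x|_j=\sum_{m\in\cM_j}x_m$, the state space and the blocking probabilities are
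\[
\cX\doteq\{x\in\mathbb Z_+^M:|x|_j\le C_j\text{ for all }j\},\qquad
u_j(r)\doteq\sum_{x:\,|x|_j=C_j}r_x .
\]
Let $e_m$ be the unit vectors of $\mathbb Z^M$. The transition rates are
\[
\Gamma_{x,x+e_m}(r)=\lambda_m(r),\qquad\Gamma_{x+e_m,x}(r)=\mu_m(x_m+1),\qquad x,\ x+e_m\in\cX,
\]
and no other jumps occur. Classes $m>L$ are called background classes.

\begin{definition}\label{def:pf}
The system has \textbf{potential feedback} if there is a $\mathcal C^2$ function $G$ on a neighborhood of $[0,1]^L$ such that:
\begin{enumerate}
\item[(a)] for $j\le L$, $\mu_j=1$ and $\lambda_j(r)=\partial_jG(u(r))$;
\item[(b)] for $m>L$, $\lambda_m$ is a positive constant and $\mu_m>1$;
\item[(c)] all the $\partial_jG(u)$ are positive whenever $u\in[0,1)^L$ and $u_i>0$ for each link $i$ that has a background class.
\end{enumerate}
\end{definition}

For $L=1$, any $\mathcal C^1$ dependence of $\lambda_1$ on the blocking probability has the form (a). A background class with $\mu_m=1$ can be merged with the first class of its link. The case $\mu_m<1$ is discussed in Section \ref{sec:cycle}.

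For $\ell\in(0,\infty)^L$, let $\Gamma^\ell$ be the rate matrix with $\lambda_j$ frozen at $\ell_j$, and put $\ell_m=\lambda_m$ for $m>L$. Thus $\Gamma(r)=\Gamma^{\lambda(r)}$ on $\cS^\circ$, where $\lambda(r)=DG(u(r))$. The frozen chain is reversible, with stationary law
\[
\pi^\ell_x=\frac1{Z(\ell)}\prod_{m=1}^M\frac{(\ell_m/\mu_m)^{x_m}}{x_m!}.
\]
With $h(a,b)\doteq a\log(a/b)-a+b$, define for $r\in\cS^\circ$
\begin{align}
\mathcal I_\ell(r)&\doteq\sum_{m=1}^M\ \sum_{x:\,x+e_m\in\cX}h\big(\mu_m(x_m+1)r_{x+e_m},\,\ell_mr_x\big),\qquad
\Delta_\ell(r)\doteq\mathcal I_\ell(r)-R(r\|\pi^\ell),\notag\\
E(r)&\doteq\Delta_\ell(r)+\langle\ell,u(r)\rangle+\psi(\ell)-G(u(r)),\qquad
\psi(\ell)\doteq\log Z(\ell)-\sum_{j=1}^L\ell_j .\label{E}
\end{align}
\emph{The function $E$ does not depend on $\ell$.} Indeed, let $a_j=\sum_xx_jr_x$. Since $\mu_j=1$, the terms of $\mathcal I_\ell(r)$ that depend on $\ell$ are $\sum_{j\le L}[\ell_j(1-u_j(r))-a_j\log\ell_j]$. Those of $R(r\|\pi^\ell)$ are $\log Z(\ell)-\sum_{j\le L}a_j\log\ell_j$. All of them cancel in \eqref{E}. For $L=M=1$ and $G(u)=\int_0^u\Lambda$, the function $E$ is \eqref{Eghk}.

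Let $B(\theta,C)=(\theta^C/C!)/\sum_{k\le C}\theta^k/k!$ be Erlang's function, and $B_j=B(\cdot,C_j)$. It is a diffeomorphism from $(0,\infty)$ onto $(0,1)$, because
\begin{equation}\label{erl}
\theta\,\partial_\theta B=B\cdot\big(C-\theta(1-B)\big)
\end{equation}
and the last factor is the mean number of idle circuits. With $\rho_j=\sum_{m\in\cM_j\setminus\{j\}}\lambda_m/\mu_m$ we have $u_j(\pi^\ell)=B_j(\ell_j+\rho_j)$. Finally, put
\[
\cG(u)\doteq\sum_{j=1}^L\int_0^{u_j}\big(B_j^{-1}(v)-\rho_j\big)\,dv-G(u),\qquad u\in(0,1)^L .
\]

\begin{theorem}\label{thm:main}
Suppose the system has potential feedback.
\begin{enumerate}
\item[(a)] $\Phi_t\cS\subset\cS^\circ$ for $t>0$, and on each compact $\mathbb K\subset\cS^\circ$
\begin{equation}\label{key}
\langle DE,F\rangle\le-c|F|^2,\qquad|DE|\le K|F| .
\end{equation}
For all small $\eps>0$, $\eps E$ is a subsolution on $\mathbb K$ and $\eps E\circ\Phi_1$ is a subsolution on $\cS$. Both are strict except at fixed points.
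\item[(b)] The map $r\mapsto u(r)$ is a bijection from the fixed points onto the critical points of $\cG$. Every solution approaches the set of fixed points. It converges to a single one if $L=1$, if $G$ is real analytic, or if the fixed points are isolated.
\item[(c)] A fixed point $\pi^*$ is locally stable if and only if $u(\pi^*)$ is both a local minimum and an isolated critical point of $\cG$. In that case $\pi^*$ is asymptotically stable, and $E-E(\pi^*)$ is positive definite near $\pi^*$.
\item[(d)] Suppose the Hessian of $\cG$ at $u(\pi^*)$ is nonsingular, with $k$ negative eigenvalues. Then the linearization of \eqref{ode} at $\pi^*$ has $k$ eigenvalues with positive real part, and the others have negative real part.
\end{enumerate}
\end{theorem}

The proof rests on two lemmas about the frozen chain.

\subsection{Properties of $\Delta_\ell$}

For $r\in\cS^\circ$ and $x+e_m\in\cX$, put
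\[
s_m(x)\doteq\frac{\mu_m(x_m+1)r_{x+e_m}}{\ell_mr_x},\qquad
\mathcal E_m\doteq\sum_{x:\,x+e_m\in\cX}\ell_mr_x\big(s_m(x)-1\big)\log s_m(x)\ \ge0 .
\]
Let $\mathcal T$ be the set of triples $(x,m,n)$ with $x\in\cX$ and $x+e_m+e_n\in\cX$. The case $m=n$ is allowed.

\begin{lemma}\label{lem:bochner}
For $r\in\cS^\circ$ and $\ell\in(0,\infty)^L$,
\begin{align}
-\langle D\Delta_\ell(r),r\Gamma^\ell\rangle
={}&\sum_{m>L}(\mu_m-1)\mathcal E_m
+\sum_{j=1}^L\ \sum_{x:\,|x|_j=C_j-1}r_x\Big(\sum_{m\in\cM_j}\ell_m\big(s_m(x)-1\big)\Big)^2\label{boch}\\
&+\sum_{\mathcal T}\ell_m\ell_nr_x\Big[s_n(x)\,h\big(s_m(x+e_n),s_m(x)\big)+h\big(s_m(x),s_m(x+e_n)\big)\Big].\notag
\end{align}
\end{lemma}

\begin{proof}
Write $\pi=\pi^\ell$ and $f=r/\pi$. Detailed balance reads $\ell_m\pi_x=\mu_m(x_m+1)\pi_{x+e_m}$. It gives $s_m(x)=f(x+e_m)/f(x)$ and $\mathcal I_\ell=\sum_{m,x}\ell_m\pi_xh(f(x+e_m),f(x))$. Introduce the arrival and departure operators
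\[
\mathcal Af(x)=\sum_{m:\,x+e_m\in\cX}\ell_m[f(x+e_m)-f(x)],\qquad
\mathcal Df(x)=\sum_m\mu_mx_m[f(x-e_m)-f(x)].
\]
Then $(r\Gamma^\ell)_x=\pi_x(\mathcal Df+\mathcal Af)(x)$ and $\partial\mathcal I_\ell/\partial r_x=-(\mathcal D\log f+\mathcal Af/f)(x)$. Hence
\begin{equation}\label{four}
-\langle D\mathcal I_\ell,r\Gamma^\ell\rangle=\sum_x\pi_x\Big(\mathcal D\log f+\frac{\mathcal Af}f\Big)(\mathcal Df+\mathcal Af).
\end{equation}
Let $\sum'$ denote summation over $\mathcal T$ with weight $\ell_m\ell_n\pi_x$. Let $f_0,f_m,f_n,f_{mn}$ be the values of $f$ at $x$, $x+e_m$, $x+e_n$, $x+e_m+e_n$. Detailed balance turns the four products in \eqref{four} into
\begin{align*}
\sum\pi\,(\mathcal D\log f)\,\mathcal Df&=\sum\nolimits'(f_{mn}-f_m)\log\frac{f_{mn}}{f_n}+\sum_m\mu_m\mathcal E_m,\\
\sum\pi\,(\mathcal D\log f)\,\mathcal Af&=\sum\nolimits'(f_{mn}-f_m)\log\frac{f_0}{f_m},\\
\sum\pi\,\frac{\mathcal Af}f\,\mathcal Df&=\sum\nolimits'\Big(\frac{f_{mn}}{f_n}-1\Big)(f_0-f_n),\\
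\sum\pi\,\frac{\mathcal Af}f\,\mathcal Af&=\sum\nolimits'\Big(\frac{f_m}{f_0}-1\Big)(f_n-f_0)+\Sigma_\partial .
\end{align*}
The first three sums are evaluated at $y=x+e_m+e_n$, $y=x+e_m$ and $y=x+e_n$, respectively. In the first we split $y_my_n=y_m(y_n-\delta_{mn})+\delta_{mn}y_m$, and the last part produces $\sum_m\mu_m\mathcal E_m$. The term $\Sigma_\partial$ collects the triples with $x+e_m,\,x+e_n\in\cX$ but $x+e_m+e_n\notin\cX$. These are exactly the triples with $m,n\in\cM_j$ and $|x|_j=C_j-1$ for some $j$. So $\Sigma_\partial$ is the sum of squares in \eqref{boch}.

With $s=f_m/f_0=s_m(x)$ and $t=f_{mn}/f_n=s_m(x+e_n)$, the four summands under $\sum'$ add up to
\[
(f_nt-f_0s)\log\frac ts-(f_n-f_0)(t-s)=f_n\,h(t,s)+f_0\,h(s,t).
\]
It remains to subtract the entropy dissipation $-\langle DR(r\|\pi),r\Gamma^\ell\rangle=\sum_m\mathcal E_m$, and to recall that $\mu_j=1$ for $j\le L$.
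\end{proof}

\begin{lemma}\label{lem:bounds}
Uniformly for $(r,\ell)$ in compact subsets of $\cS^\circ\times(0,\infty)^L$,
\begin{gather*}
\langle D\Delta_\ell(r),r\Gamma^\ell\rangle\le-c|r\Gamma^\ell|^2,\qquad|r-\pi^\ell|\le K|r\Gamma^\ell|,\\
|D\Delta_\ell(r)|\le K|r\Gamma^\ell|,\qquad0\le\Delta_\ell(r)\le K|r\Gamma^\ell|^2 .
\end{gather*}
\end{lemma}

\begin{proof}
Let $\mathcal Q$ be the right side of \eqref{boch}, all of whose terms are nonnegative. On compact sets $h(s,t)\ge c(s-t)^2$ and $(s-1)\log s\ge c(s-1)^2$. The first sum in \eqref{boch} gives $|s_m(x)-1|\le K\sqrt{\mathcal Q}$ for $m>L$. The second then gives the same bound for $s_j(x)$ when $j\le L$ and $|x|_j=C_j-1$. The terms $m=n=j$ of the third give $|s_j(x+e_j)-s_j(x)|\le K\sqrt{\mathcal Q}$ when $|x|_j\le C_j-2$. By downward induction on $|x|_j$, the bound $|s_m(x)-1|\le K\sqrt{\mathcal Q}$ holds for all $m$ and $x$. Each entry of $r\Gamma^\ell$ is a signed sum of net fluxes $\ell_mr_x(1-s_m(x))$, so the first inequality follows.

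The second holds because $r\Gamma^\ell=(r-\pi^\ell)\Gamma^\ell$ and the irreducible matrix $\Gamma^\ell$ is injective on vectors with zero sum. By the first inequality, $\Delta_\ell$ decreases along $re^{t\Gamma^\ell}$, and its limit is $\Delta_\ell(\pi^\ell)=0$. Thus $\Delta_\ell\ge0$ and $D\Delta_\ell(\pi^\ell)=0$. The remaining bounds follow from the second one, since $\Delta_\ell(r)$ is smooth in $(r,\ell)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\emph{Part (a).} A solution $p(t)$ is the law of a time-inhomogeneous chain with bounded rates. Departures and background arrivals have constant positive rates. They lead from any state to the empty state, and to a state in which any given link with a background class is full. Hence $u(p(t))$ is as in Definition \ref{def:pf}(c) for all $t>0$. All arrival rates are then positive, so every state can be reached and $p(t)\in\cS^\circ$.

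Differentiate \eqref{E} in $r$ with $\ell$ fixed, and then choose $\ell=\lambda(r)=DG(u(r))$. The terms involving $Du$ cancel, so
\[
DE(r)=D\Delta_\ell(r)\big|_{\ell=\lambda(r)},\qquad F(r)=r\Gamma^{\lambda(r)} .
\]
Lemma \ref{lem:bounds} gives \eqref{key}, and Lemma \ref{lem:basic}(b) gives the claim about $\eps E$.

Now let $V=E\circ\Phi_1$. The map $\Phi_1$ is $\mathcal C^1$ with invertible derivative, $\Phi_1\cS$ is a compact subset of $\cS^\circ$, and $F(\Phi_1r)=D\Phi_1(r)F(r)$. Thus $|F(\Phi_1r)|$ is comparable to $|F(r)|$, and $\langle DV,F\rangle(r)=\langle DE,F\rangle(\Phi_1r)$. So $V$ satisfies \eqref{key} on all of $\cS$, and Lemma \ref{lem:basic}(b) applies again.

\medskip\noindent\emph{Part (b).} By (a), fixed points lie in $\cS^\circ$, so they are the solutions of $r=\pi^{\lambda(r)}$. For such $r$, the vector $u=u(r)$ determines $r$ and satisfies $u_j=B_j(\partial_jG(u)+\rho_j)$, that is, $D\cG(u)=0$. Conversely, if $D\cG(u)=0$ then $\pi^{DG(u)}$ is a fixed point with blocking probabilities $u$.

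Put $\ell_j(u)=B_j^{-1}(u_j)-\rho_j$. The set where all $\ell_j(u)>0$ is an open box containing the critical points of $\cG$, and there $u(\pi^{\ell(u)})=u$. The mean of $x_j$ under $\pi^\ell$ equals both $\ell_j\partial_j\log Z(\ell)$ and $\ell_j(1-u_j(\pi^\ell))$. Hence $D\psi(\ell)=-u(\pi^\ell)$, and $u\mapsto\langle\ell(u),u\rangle+\psi(\ell(u))$ has gradient $\ell(u)$. Choosing $\ell=\ell(u(r))$ in \eqref{E}, we get, for $u(r)$ in the box,
\begin{equation}\label{dec}
E(r)=\Delta_{\ell(u(r))}(r)+\cG(u(r))+\text{const}.
\end{equation}
The first term is nonnegative and vanishes on the manifold $\{\pi^\ell\}$.

The limit set $\omega$ of a solution $p$ is a compact, connected, invariant subset of $\cS^\circ$ on which $E$ is constant. By \eqref{key} it consists of fixed points, and it is a single point if these are isolated. In the other two cases, suppose $\omega$ is not a single point. We claim that for some $\pi\in\omega$ and $\gamma\in(0,1)$,
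\begin{equation}\label{loj}
|E-E(\pi)|^{1-\gamma}\le K|F|\quad\text{on a neighborhood of }\pi .
\end{equation}
If $G$ is analytic, so is $E$, and \eqref{loj} follows from \eqref{key} and the \L ojasiewicz inequality $|E-E(\pi)|^{1-\gamma}\le K|DE|$, valid near any point for an analytic function \cite{Loj}. If $L=1$, then $u(\omega)$ is a nondegenerate interval of critical points of $\cG$; take $u(\pi)$ in its interior. For $r$ near $\pi$, $\cG(u(r))$ is constant and $\ell(u(r))=\lambda(r)$. So \eqref{dec} and Lemma \ref{lem:bounds} give \eqref{loj} with $\gamma=\frac12$.

The function $e(t)=E(p(t))-E(\pi)$ is positive and decreasing. By \eqref{key} and \eqref{loj}, $-\frac d{dt}e(t)^\gamma\ge c|\dot p(t)|$ while $p(t)$ is in the neighborhood. The part of the trajectory in this neighborhood therefore has finite length. This is impossible, since $p$ accumulates both at $\pi$ and at another point.

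\medskip\noindent\emph{Part (c).} Suppose $u(\pi^*)$ is a local minimum and an isolated critical point of $\cG$. Then $\pi^*$ is an isolated fixed point, and by \eqref{dec} it is a local minimum of $E$. The minimum is strict, because by \eqref{key} every critical point of $E$ is a fixed point. So $\eps(E-E(\pi^*))$ satisfies Theorem \ref{thm:iff}(b), and $\pi^*$ is asymptotically stable. Conversely, a locally stable $\pi^*$ is an isolated fixed point, and $E\ge E(\pi^*)$ on its basin. Evaluating \eqref{dec} at $\pi^{\ell(u)}$ shows that $u(\pi^*)$ is a local minimum of $\cG$.

\medskip\noindent\emph{Part (d).} Let $\mathsf A=DF(\pi^*)$ and $\mathsf S=D^2E(\pi^*)$, acting on vectors with zero sum. Let $\mathsf T$ be the tangent space of $\{\pi^\ell\}$ at $\pi^*$, which the linear map $u$ sends isomorphically onto $\mathbb R^L$. By \eqref{dec},
\[
\langle\mathsf Sv,v\rangle\ge\big\langle D^2\cG(u(\pi^*))\,u(v),u(v)\big\rangle,\quad\text{with equality for }v\in\mathsf T .
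\]
So $\mathsf S$ has exactly $k$ negative eigenvalues and is nondegenerate on $\mathsf T$. Linearizing \eqref{key} gives $\langle\mathsf Sv,\mathsf Av\rangle\le-c|\mathsf Av|^2$ and $|\mathsf Sv|\le K|\mathsf Av|$.

If $\mathsf Av=0$, then linearizing $|r-\pi^{\lambda(r)}|\le K|F(r)|$ shows that $v\in\mathsf T$. Since also $\mathsf Sv=0$, we get $v=0$. Thus $\mathsf S\mathsf A+\mathsf A^\top\mathsf S$ is negative definite. By the inertia theorem \cite{OS}, this implies that $\mathsf A$ has no eigenvalue on the imaginary axis, and that it has as many eigenvalues with positive real part as $\mathsf S$ has negative eigenvalues.\qed

\begin{remark}
Suppose $G$ is $\mathcal C^3$, and let $\eta^N$ be the empirical measure of the $N$-particle system in a stationary regime. Its generator maps $V=E\circ\Phi_1$ to $\langle DV,F\rangle+O(1/N)$, and this has mean zero. Hence $\mathbb E|F(\eta^N)|^2\le K/N$. If all critical points of $\cG$ are nondegenerate, then by (d) the mean square distance from $\eta^N$ to the set of fixed points is $O(1/N)$.
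\end{remark}

\section{Routing Models}\label{sec:ex}

\subsection{Alternative routing}

In the model of \cite{GHK}, calls arrive at each link at rate $\nu$. A blocked call tries a randomly chosen pair of other links, at most $n$ times. The limit equation has $L=M=1$ and
\[
G'(u)=\nu\Big(1+2u(1-u)\sum_{i=0}^{n-1}\big(1-(1-u)^2\big)^i\Big).
\]
Theorem \ref{thm:main} applies for all $C$, $\nu$ and $n$. Every solution converges, and a fixed point is locally stable exactly when $B(\cdot,C)^{-1}-G'$ changes sign from negative to positive at its blocking probability. For the original model we can also count the fixed points.

\begin{theorem}\label{thm:ghk}
Let $n=1$. There is an integer $C_0$ with the following properties. If $C<C_0$, then for every $\nu>0$ there is a unique fixed point; it is asymptotically stable and attracts all of $\cS$. If $C\ge C_0$, there are $0<\nu_-<\nu_+$, depending on $C$, such that:
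\begin{enumerate}
\item[(a)] for $\nu\notin[\nu_-,\nu_+]$ the same conclusion holds;
\item[(b)] for $\nu=\nu_\pm$ there are exactly two fixed points, and exactly one is locally stable;
\item[(c)] for $\nu_-<\nu<\nu_+$ there are exactly three fixed points. Those with the lowest and highest blocking probability are exponentially stable, and their basins cover $\cS$ up to a Lebesgue null set. The third is hyperbolic with one unstable direction.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\chi(u)=1+2u(1-u)$, let $\theta(u)$ be the inverse of $B(\cdot,C)$, and put $\sigma=\theta/\chi$. Then $\cG'=\chi\,(\sigma-\nu)$, with $\sigma(0+)=0$ and $\sigma(1-)=\infty$. We first determine the sign of $\sigma'$.

Let $I(u)=C-\theta(u)(1-u)\in(0,C)$ be the mean number of idle circuits. By \eqref{erl}, $\theta'=\theta/(uI)$, and so
\begin{equation}\label{ric}
\frac{\sigma'}\sigma=\frac1{uI}-\frac{\chi'}\chi,\qquad I'=-(C-I)\Big(\frac1{uI}-\frac1{1-u}\Big).
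\end{equation}
The derivative of $C-I$ with respect to $\log\theta$ is the variance of the truncated Poisson law. Hence $I'<0$, that is, $1/(uI)>1/(1-u)$. It follows that $\sigma'/\sigma>-w$, where
\[
w\doteq\frac{\chi'}\chi-\frac1{1-u}=\frac{1-8u+6u^2}{(1-u)\chi}.
\]
With $u_0=(4-\sqrt{10})/6\approx0.140$, we have $w>0$ on $(0,u_0)$ and $w\le0$ on $[u_0,1)$. Thus $\sigma'>0$ on $[u_0,1)$. On $(0,u_0]$ put
\[
\iota\doteq\frac\chi{u\chi'}=\frac12+\frac1{2u}+\frac3{2(1-2u)},\qquad y\doteq I-\iota .
\]
There $\sigma'$ has the sign of $-y$. In particular $y(u_0)<0$, and $y<0$ near $0$ because $I<C$. By \eqref{ric},
\begin{equation}\label{ylin}
y'=\beta y+w\,(\kappa-C),\qquad\beta\doteq\frac C{uI\iota}-\frac1{1-u},\qquad\kappa\doteq\iota-\frac{\iota'}w .
\end{equation}

We claim that $\kappa$ is strictly convex on $(0,u_0)$. Clearly $\iota$ is convex, and
\[
-\frac{\iota'}w=\frac{(1-4u-2u^2)(1-u)(1+2u-2u^2)}{2u^2(1-2u)^2(1-8u+6u^2)}>0 .
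\]
The roots of the numerator and the denominator are real. In increasing order they are
\[
\begin{array}{lcccccc}
\text{numerator:}&-1-\frac{\sqrt6}2,&\frac{1-\sqrt3}2,&-1+\frac{\sqrt6}2\approx0.225,&1,&\frac{1+\sqrt3}2;&\\[4pt]
\text{denominator:}&0,&0,&u_0,&\frac12,&\frac12,&\frac{4+\sqrt{10}}6 .
\end{array}
\]
The second derivative of $\log(-\iota'/w)$ is the sum of $(u-z)^{-2}$ over the roots $z$ in the lower row, minus the sum over the upper row. For $u\in(0,u_0)$, each upper root is farther from $u$ than the root beneath it. So $-\iota'/w$ is strictly log-convex, which proves the claim. Also $\kappa\to\infty$ at both ends of $(0,u_0)$.

By \eqref{ylin}, $\tilde y=y\exp(-\int\beta)$ has a derivative with the sign of $\kappa-C$. If $\kappa\ge C$ throughout, then $y<0$ because $y(u_0)<0$. Otherwise $\kappa<C$ exactly on an interval $(a,b)$. Then $\tilde y$ increases strictly on $(0,a]$, decreases strictly on $[a,b]$, and increases on $[b,u_0]$, where it must therefore be negative. Since $y<0$ near $0$, there are two possibilities:
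\begin{enumerate}
\item[(i)] $y\le0$, with at most one zero, and $\sigma$ is strictly increasing on $(0,1)$;
\item[(ii)] for some $u_1<u_2$ we have $\sigma'<0$ on $(u_1,u_2)$ and $\sigma'>0$ outside $[u_1,u_2]$.
\end{enumerate}
In case (ii) put $\nu_-=\sigma(u_2)$ and $\nu_+=\sigma(u_1)$. The fixed points correspond to the solutions of $\sigma(u)=\nu$, and at such a point $\cG''=\chi\sigma'$. So the number and type of the fixed points follow in both cases from Theorem \ref{thm:main}. In (c), the points attracted to the middle fixed point lie in the preimages, under the maps $\Phi_k$, $k\in\mathbb N$, of its local stable manifold. This manifold has codimension one, so they form a null set.

It remains to show that (ii) holds exactly for $C\ge C_0$. Fix $u$, and let $q^C$ be the law of the number of idle circuits when the blocking probability is $u$. Then $q^C_0=u$ and $q^C_{i+1}/q^C_i=(C-i)/\theta(u)$. The ratio $q^{C+1}_i/q^C_i$ is log-convex in $0\le i\le C$ and equals $1$ at $i=0$, while $q^{C+1}_{C+1}>0=q^C_{C+1}$. So $q^{C+1}-q^C$ changes sign once, from negative to positive, and $I(u)$ increases with $C$. As $\iota$ does not depend on $C$, case (ii) for $C$ implies case (ii) for $C+1$.

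Finally, for $\alpha\ge1$ we have $1/B(\alpha C,C)=\sum_{i\le C}\alpha^{-i}\prod_{k<i}(1-k/C)$, so $B(\alpha C,C)\to1-1/\alpha$ as $C\to\infty$. The value of $\sigma/C$ thus tends to $1$ at $\theta=C$, and to $256/273<1$ at $\theta=8C/7$. Hence (ii) holds for large $C$.
\end{proof}

\subsection{Rerouting with longer holding times}

In the other model of \cite{MR}, called RIST, a blocked call tries at most $n$ other nodes and is held longer if it is accepted. Choose the time unit so that rerouted calls, of class $1$, have holding rate $1$. Direct calls, of class $2$, have arrival rate $\nu$ and holding rate $\mu>1$. For finite $n$ the limit equation has $L=1$, $M=2$ and $G'(u)=\nu(u+\dots+u^n)$, so Definition \ref{def:pf} holds. By Theorem \ref{thm:main}, every solution converges, for all values of the parameters. A fixed point is locally stable exactly when
\[
B(\cdot,C)^{-1}(u)-\nu/\mu-\nu(u+\dots+u^n)
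\]
changes sign from negative to positive at its blocking probability. The case $n=\infty$ has unbounded rates and is not covered.

\subsection{Fixed routing}

Let $M=L$, and let $\mathcal R$ be a family of routes $P\subset\{1,\dots,L\}$ that covers all links, with offered loads $\nu_P>0$. The choice $G(u)=-\sum_{P\in\mathcal R}\nu_P\prod_{j\in P}(1-u_j)$ gives the reduced loads
\[
\lambda_j=\sum_{P\ni j}\nu_P\prod_{i\in P\setminus\{j\}}(1-u_i).
\]
In the variables $-\log(1-u_j)$, $\cG$ is the strictly convex function with which Kelly \cite{Kel} proved uniqueness of the Erlang fixed point. Theorem \ref{thm:main} shows that this fixed point is asymptotically stable and attracts every solution, for any routes, loads and capacities. By \eqref{dec}, the Lyapunov function is Kelly's function plus the deficit $\Delta_\ell$.

\subsection{A loss system with periodic solutions}\label{sec:cycle}

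Theorem \ref{thm:main} fails as soon as a background class is allowed any holding rate $\mu<1$. Take $L=1$, $C_1=1$, $M=2$, $\mu_2=\mu$ and $\lambda_2=\lambda>\mu^2/(1-\mu)$. Then $\rho=\lambda/\mu$ exceeds $\lambda+\mu$. Let $y_m$ be the probability that the circuit holds a call of class $m$, and put $u=y_1+y_2$ and $g(u)=(1-u)G'(u)$. Equation \eqref{ode} becomes
\[
\dot y_1=g(u)-y_1,\qquad\dot y_2=\lambda(1-u)-\mu y_2 .
\]
Fix $k\in(1+\lambda+\mu,\,1+\rho)$ and $u^*\in(\rho/(1+\rho),\,1)$. Choose a smooth $g$, positive on $[0,1)$, with
\[
g(1)=0>g'(1),\qquad g(u^*)=(1+\rho)u^*-\rho,\qquad g'\le k=g'(u^*).
\]
Then $G'$ is smooth and positive. Fixed points correspond to solutions of $g(u)=(1+\rho)u-\rho$, so there is exactly one. The Jacobian there has trace $k-1-\lambda-\mu>0$ and determinant $\mu(1+\rho-k)>0$, so the fixed point is repelling. By the Poincar\'e--Bendixson theorem, every other solution approaches a periodic orbit. By Lemma \ref{lem:basic}(a), no subsolution on $\cS$ is strict at any point of such an orbit.

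\end{document}
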